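\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\form}[2]{\langle#1\,|\,#2\rangle}

\begin{document}

\title[Invariant forms and a symmetry of order three]
{Invariant bilinear forms on a vertex algebra and a symmetry of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The adjoint of a vertex operator goes back to Borcherds \cite{bor}.
Frenkel, Huang and Lepowsky \cite{fhl} used it to study contragredient
modules and the symmetry of invariant forms, and Li \cite{li}
classified the invariant forms on a vertex operator algebra.
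Scheithauer \cite{sch} removed the finiteness conditions on the
grading. Roitman \cite{roit} also dispensed with the Virasoro element:
on any graded vertex algebra $A$ with a locally nilpotent operator
$D^*$ in the role of $L_1$, the invariant forms with values in a space
$V$ are symmetric, and they correspond to the linear maps
$A_0/D^*A_1\to V$. This note gives a short proof of Roitman's theorem
in its full generality.

The proofs known to us all begin by showing that the adjoint operators
satisfy the defining identities of a vertex algebra, with the factors
reversed. In \cite[Theorem 5.2.1]{fhl} and
\cite[Proposition 2.10]{sch} this is done by conjugating a vertex
operator by $e^{zD^*}$ and changing variables in the Jacobi identity.
Li's proof and its later extensions \cite{lm,kmp} depend on that
computation. In \cite{roit} it is replaced by the construction of an
anti-involution of the completed enveloping algebra. A second argument,
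using vacuum-like vectors or associativity, then produces the form, and
a third shows that it is symmetric.

We do not need the first step, and we obtain invariance and symmetry
from a single identity. By locality, a linear map on $A_0/D^*A_1$
defines a three-point function $F$ of the vertex operators and a
three-point function $F^*$ of their adjoints. Both are homogeneous and
translation invariant, hence invariant under $x\mapsto1-x$. They are
exchanged by $x\mapsto1/x$, and therefore also by $x\mapsto1-1/x$. The
last transformation has order three, so $F=F^*$, and the theorem
follows by taking a constant term. Locality is the only relation
between two vertex operators that we use. No modules, enveloping
algebras or iterates $Y(Y(a,x)b,y)$ occur.

Several ingredients are old. The formula for the form is that of
\cite{li,sch,roit}. Proposition~\ref{prop:sl2} is also found in these
papers, and Proposition~\ref{prop:adj}, with the use we make of it in
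\eqref{fl:der}, is in \cite[\S2.4]{sch}. We reprove both propositions
directly. M\"obius invariance of correlation functions is an axiom for
Gaberdiel and Goddard \cite{gg}, who pair states by means of these
functions, and Nikolov \cite[Proposition 8.1]{nik} derives it when a
Hermitian form is already given. Our relation of order three is a
variant of the familiar factorization of the inversion into three
exponentials, see \cite[(2.25)]{sch}. The permutations of $0,1,\infty$
also underlie the $S_3$-symmetries of \cite{fhl}. What we add is the
observation that this relation, applied to three-point functions,
proves the theorem without the theory of contragredient modules.

\section{Definitions and notations}
The ground field $\kk$ has characteristic $0$. We write
$T^{(i)}=T^i/i!$ for an operator $T$.

\subsection{Vertex algebras}
Let $A=\bigoplus_{d\in\Z}A_d$ be a graded vertex algebra with unit
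$\vac\in A_0$ and fields $Y(a,z)=\sum_m a(m)z^{-m-1}$. For $a\in A_d$
the operator $a(m)$ has degree $d-m-1$. The components $A_d$ may be
infinite-dimensional, and the grading need not be bounded below. Put
$Da=a(-2)\vac$. We use the axioms in the form given in \cite{kac}:
\begin{gather}
Y(\vac,z)=\mathrm{id},\qquad Y(a,z)\vac\in a+zA[[z]],\qquad D\vac=0,
\label{fl:vac}\\
[D,Y(a,z)]=\partial_zY(a,z),\label{fl:D}\\
(x-y)^N\,[Y(a,x),Y(b,y)]=0\quad\text{for }N\gg0.\label{fl:loc}
\end{gather}

\subsection{The operator $D^*$}
Let $\delta$ act on $A_d$ as multiplication by $d$. As in \cite{roit},
an \emph{$sl_2$-structure} on $A$ is a locally nilpotent operator $D^*$
of degree $-1$ with $D^*\vac=0$ and
\[
[D^*,a(m)]=(2d-m-2)\,a(m+1)+(D^*a)(m),\qquad a\in A_d.
\]
We fix such a structure. The case $m=-2$, applied to $\vac$, gives
$[D^*,D]=2\delta$. In terms of fields the condition reads
\begin{equation}\label{fl:Dst}
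[D^*,Y(a,z)]=z^2\partial_zY(a,z)+Y\big((D^*+2z\delta)a,z\big).
\end{equation}

\begin{Prop}\label{prop:sl2}
$DA_{-1}\subseteq D^*A_1$.
\end{Prop}

\begin{proof}
For $k\ge1$ and $v\in A_{-k}$ we have
\[
[D^*,D^{k+1}]v=\sum_{j=0}^k2(j-k)D^kv=-k(k+1)D^kv,
\]
so $k(k+1)D^kv\equiv D^{k+1}D^*v$ modulo $D^*A_1$. Hence for
$a\in A_{-1}$ and every $n$, the element $Da$ is congruent to a
multiple of $D^{n+1}(D^*)^na$. This vanishes for large $n$.
\end{proof}

\subsection{Rational series}\label{sec:rat}
Let $S$ be a formal series in $x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}$ with
coefficients in a vector space $V$. Suppose that $P=QS$ is a Laurent
polynomial for some Laurent polynomial $Q\ne0$ over $\kk$. Then we call
$P/Q\in V\otimes\kk(x_1,x_2,x_3)$ the \emph{sum} of $S$. It does not
depend on $Q$. Summation is linear over the Laurent polynomials and
commutes with the substitutions $x_i\mapsto x_i^{-1}$. It also commutes
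with partial derivatives, since
$Q^2\partial S=Q\,\partial P-P\,\partial Q$. In particular, by Euler's
identity, the sum of a homogeneous series is homogeneous of the same
degree.

\section{The adjoint fields and the inversion}
Set
\[
J(z)=e^{zD^*}(-z^{-2})^\delta,\qquad
Y^*(a,z)=Y\big(J(z)a,z^{-1}\big)=\sum_{m\in\Z}a(m)^*z^{-m-1}.
\]
Here $J(z)a$ is a Laurent polynomial, because $D^*$ is locally
nilpotent. For $a\in A_d$,
\[
J(z)a=(-1)^d\sum_{i\ge0}z^{i-2d}D^{*(i)}a,\qquad
a(m)^*=(-1)^d\sum_{i\ge0}\big(D^{*(i)}a\big)(2d-m-2-i).
\]
So $a(m)^*$ is the operator used in \cite{roit}, and its degree is
opposite to that of $a(m)$. The adjoint fields have $-D^*$ as their
translation operator:

\begin{Prop}\label{prop:adj}
$[D^*,Y^*(a,z)]=-\partial_zY^*(a,z)$.
\end{Prop}

\begin{proof}
Replacing $z$ by $z^{-1}$ in \eqref{fl:Dst} gives, for $b\in A$,
\[
[D^*,Y(b,z^{-1})]=-\partial_z\big(Y(b,z^{-1})\big)
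+Y\big((D^*+2z^{-1}\delta)b,z^{-1}\big).
\]
Apply this to each coefficient of $J(z)a$, where $a\in A_d$. The claim
follows from the Leibniz rule, since
\[
(D^*+2z^{-1}\delta)J(z)a
=(-1)^d\sum_{i\ge0}\big(i+2(d-i)\big)z^{i-2d-1}D^{*(i)}a
=-\partial_zJ(z)a.\qedhere
\]
\end{proof}

Let $X=A\times(\kk\setminus\{0,1\})$. We think of $(a,x)\in X$ as the
vector $a$ placed at the point $x$. Define the \emph{inversion} and the
\emph{reflection} of $X$ by
\[
\iota(a,x)=\big(J(x)a,\,1/x\big),\qquad
\rho(a,x)=\big((-1)^\delta a,\,1-x\big).
\]

\begin{Prop}\label{prop:S3}
$\iota^2=(\rho\iota)^3=\mathrm{id}$.
\end{Prop}

\begin{proof}
Since $D^*$ has degree $-1$, we have
$t^\delta e^{sD^*}=e^{(s/t)D^*}t^\delta$ for $s,t\in\kk$, $t\ne0$. Thus
$J(1/x)J(x)=e^{D^*/x}e^{-D^*/x}=\mathrm{id}$, which is the first
relation.

Next, $\rho\iota(a,x)=(K(x)a,\,1-1/x)$ with
$K(x)=e^{-xD^*}x^{-2\delta}$. The successive images of the point $x$
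are $y=1-1/x$, then $z=1/(1-x)$, then $x$ again. By the same
commutation rule,
\[
K(z)K(y)K(x)=e^{-(z+yz^2+xy^2z^2)D^*}(xyz)^{-2\delta}.
\]
This is the identity, because $xyz=-1$ and hence
\[
z+yz^2+xy^2z^2=z-z/x+1/x=yz+1/x=0.\qedhere
\]
\end{proof}

\section{Invariant bilinear forms}
Let $V$ be any vector space over $\kk$.

\begin{Def}\label{dfn:inv}
A bilinear form $\form\cdot\cdot\colon A\times A\to V$ is
\emph{invariant} if for all $a,b,c\in A$ and $m\in\Z$
\begin{gather*}
\form{a(m)b}c=\form b{a(m)^*c},\\
\form{Da}b=\form a{D^*b},\qquad \form{D^*a}b=\form a{Db}.
\end{gather*}
\end{Def}

\begin{Rem}
The third condition is implicit in \cite{roit}, where $D^{**}=D$. It is
not displayed in the definition there, but is used directly after it to
show that different components $A_d$ are orthogonal.
Section~\ref{sec:ex} shows that the definition must be read in this
way.
\end{Rem}

\begin{Thm}[Roitman]\label{thm:main}
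Let $A$ be a graded vertex algebra with an $sl_2$-structure. The
formula $f(a)=\form\vac a$, $a\in A_0$, defines a bijection from the
$V$-valued invariant bilinear forms on $A$ onto the linear maps
$f\colon A_0/D^*A_1\to V$. All these forms are symmetric.
\end{Thm}

We regard a linear map $f\colon A_0/D^*A_1\to V$ as a map on $A$ that
vanishes on $A_d$ for $d\neq0$. By Proposition~\ref{prop:sl2},
\begin{equation}\label{fl:f}
f(D^*A)=f(DA)=0.
\end{equation}
The proof of the theorem rests on a lemma about the series
\[
S=f\big(Y(a_1,x_1)Y(a_2,x_2)Y(a_3,x_3)\vac\big),\qquad a_1,a_2,a_3\in A.
\]

\begin{Lem}\label{lem:F}
\textup{(a)} For large $N$, the series $\prod_{i<j}(x_i-x_j)^NS$ is a
polynomial. The sum of $S$ therefore defines a function
$F(p_1,p_2,p_3)$ of three elements $p_i=(a_i,x_i)\in X$ with distinct
$x_i$. This function is symmetric in $p_1,p_2,p_3$.

\textup{(b)} $F(\iota p_1,\iota p_2,\iota p_3)=F(p_1,p_2,p_3)$.
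\end{Lem}

\begin{proof}
(a) By linearity we may take the $a_i$ homogeneous. Let $d$ be the sum
of their degrees. Since $f$ vanishes outside degree $0$, the series $S$
is homogeneous of degree $-d$. By \eqref{fl:loc}, the product
$\prod_{i<j}(x_i-x_j)^NS$ does not change when the three fields are
reordered. Any one of them can be placed next to $\vac$, so by
\eqref{fl:vac} the product contains no negative power of any variable.
Being homogeneous, it is a polynomial. Its independence of the order of
the fields gives the symmetry of $F$.

(b) Let $\iota$ and $\rho$ act diagonally on triples, and put
$F^*=F\circ\iota$. By the definition of $Y^*$ and \S\ref{sec:rat}, for
fixed $a_i$ the function $F^*$ is the sum of
\[
S^*=f\big(Y^*(a_1,x_1)Y^*(a_2,x_2)Y^*(a_3,x_3)\vac\big).
\]
Let $\partial=\partial_{x_1}+\partial_{x_2}+\partial_{x_3}$. By
\eqref{fl:D} and Proposition~\ref{prop:adj},
\begin{align*}
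\partial S&=f\big([D,\,Y(a_1,x_1)Y(a_2,x_2)Y(a_3,x_3)]\vac\big),\\
\partial S^*&=-f\big([D^*,\,Y^*(a_1,x_1)Y^*(a_2,x_2)Y^*(a_3,x_3)]\vac\big).
\end{align*}
Both vanish, by \eqref{fl:f} and $D\vac=D^*\vac=0$. So the rational
functions $F$ and $F^*$ are unchanged by a common translation of the
$x_i$.

For homogeneous $a_i$ of total degree $d$, the series $S^*$, like $S$,
is homogeneous of degree $-d$, because $\deg a(m)^*=-\deg a(m)$. Hence
the substitution $x_i\mapsto1-x_i$ multiplies both $F$ and $F^*$ by
$(-1)^d$. So does the substitution $a_i\mapsto(-1)^\delta a_i$. By
linearity in the $a_i$, we conclude that
\[
F\circ\rho=F,\qquad F^*\circ\rho=F^*.
\]
It follows that $F\circ\rho\iota=F^*$ and
$F^*\circ\rho\iota=F\circ\iota^2=F$. Thus $\rho\iota$ exchanges $F$ and
$F^*$, and Proposition~\ref{prop:S3} gives
$F=F\circ(\rho\iota)^3=F^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
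Given an invariant form, put $f(a)=\form\vac a$ for all $a\in A$. Since
$D\vac=D^*\vac=0$, the map $f$ kills $D^*A$ and $DA$. It therefore
kills the image of $2\delta=[D^*,D]$, which is
$\bigoplus_{d\ne0}A_d$. So $f$ comes from a map $A_0/D^*A_1\to V$. It
determines the form, because $a=a(-1)\vac$ gives
\begin{equation}\label{fl:form}
\form ab=f\big(a(-1)^*b\big).
\end{equation}

Conversely, take any linear map $f\colon A_0/D^*A_1\to V$ and define a
form by \eqref{fl:form}. As $Y^*(\vac,z)=\mathrm{id}$, we have
$\form\vac b=f(b)$. We must show that the form is symmetric and
invariant. By Proposition~\ref{prop:adj} and \eqref{fl:f},
\begin{equation}\label{fl:der}
\partial_xf\big(Y^*(a,x)b\big)=f\big(Y^*(a,x)D^*b\big).
\end{equation}
Since $D^*$ is locally nilpotent, some power of $\partial_x$ kills
$f(Y^*(a,x)b)$. So this series has no negative powers of $x$, for any
$a,b\in A$.

Now compare the two series
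\begin{align*}
U&=f\big(Y^*(c,x)\,Y(a,z)\,Y(b,y)\vac\big),\\
W&=f\big(Y^*(b,y)\,Y^*(a,z)\,Y(c,x)\vac\big).
\end{align*}
With $p=(a,z)$, $q=(b,y)$ and $r=(c,x)$, their sums are
$F(\iota r,p,q)$ and $F(\iota q,\iota p,r)$. These are equal by
Lemma~\ref{lem:F}. By part (a) of the lemma, multiplication by
\[
Q=\big((1-xz)(1-xy)(z-y)\big)^N,\qquad N\gg0,
\]
turns both series into Laurent polynomials. Hence $QU=QW$. By
\eqref{fl:vac} and the previous paragraph, neither $U$ nor $W$ contains
negative powers of $x$ or $y$. Such series form a module over the ring
$\kk[z,z^{-1}][[x,y]]$, in which $Q$ is invertible. Therefore $U=W$,
and setting $x=y=0$ we get
\begin{equation}\label{fl:main}
\form c{Y(a,z)b}=\form b{Y^*(a,z)c}.
\end{equation}

For $a=\vac$, this says that the form is symmetric. Given the symmetry,
\eqref{fl:main} is the first condition of Definition~\ref{dfn:inv}.
That condition and the constant term of \eqref{fl:der} yield the
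second:
\[
\form{Da}b=\form{a(-2)\vac}b=f\big(a(-2)^*b\big)
=f\big(a(-1)^*D^*b\big)=\form a{D^*b}.
\]
The third follows from the second by symmetry.
\end{proof}

\section{An example}\label{sec:ex}
This section is not used in the proof. It shows that the first two
conditions of Definition~\ref{dfn:inv} alone do not force symmetry.

Let $M$ be the three-dimensional irreducible $sl_2$-module with basis
$u,Du,D^2u$ in degrees $-1,0,1$. Thus $D^*u=0$, $D^*Du=-2u$ and
$D^*D^2u=-2Du$. Make $A=\kk\vac\oplus M$ a commutative algebra with
$M^2=0$. The fields $Y(a,z)b=(e^{zD}a)b$ turn $A$ into a vertex algebra
with an $sl_2$-structure. Define a non-symmetric form by
\[
\form\vac{D^2u}=2,\qquad\form u\vac=-1,
\]
and by zero on all other pairs of basis vectors.

Both $\form{Da}b$ and $\form a{D^*b}$ vanish identically, so the second
condition holds. The first is trivial for $a=\vac$. For $a\in M$, both
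of its sides vanish if $b$ or $c$ lies in $M$. For $a\in M$ and
$b=c=\vac$, it reads
\[
\form{e^{zD}a}\vac=\form\vac{e^{D/z}J(z)a}.
\]
Both sides equal $-1$ for $a=u$, and both equal $0$ for $a=Du$ and
$a=D^2u$.

\end{document}
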